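\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

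\title{A Chern--Weil proof of the algebraic index theorem for orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the algebraic index theorem of Pflaum, Posthuma and
Tang for symplectic orbifolds. Their twisted trace density is written as the
supertrace of the exponentiated curvature of a superconnection on the Weyl
bundle. The trace property then follows from a degree count, and the index
formula from one Chern--Weil transgression and one first order differential
equation. No Hochschild, cyclic or Lie algebra cohomology is used, and no graph
expansion.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The index formula of Atiyah and Singer \cite{AS} has a counterpart in formal
deformation quantization, due to Fedosov \cite{Fe} and Nest--Tsygan \cite{NT},
which computes the trace of an idempotent in the quantized algebra of a
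symplectic manifold. For symplectic orbifolds, a formula modelled on Kawasaki's
theorem \cite{Ka} was conjectured by Fedosov, Schulze and Tarkhanov \cite{FST}.
It was proved by Pflaum, Posthuma and Tang \cite{PPT}, for orbifolds that need
be neither reduced nor compact. In this paper we prove their theorem, in the same
generality and for the same trace, by ordinary Chern--Weil theory.

\begin{maintheorem}
Let $X$ be a symplectic orbifold, presented by a proper \'etale Lie groupoid $G$
and quantized by an invariant Fedosov connection with Weyl curvature $\Omega$.
For any two $G$-vector bundles $E$, $F$ that are isomorphic off a compact subset
of $X$,
\[
 \Tr_*([E]-[F])=\int_{\tilde X}\frac1m\,
 \frac{\Ch_\theta\big(\frac{R^E}{2\pi i}\big)-\Ch_\theta\big(\frac{R^F}{2\pi i}\big)}
 {\det\big(e^{R^\perp/4\pi i}-\theta^{-1}e^{-R^\perp/4\pi i}\big)}\,
 \hat A\Big(\frac{R^T}{2\pi i}\Big)
 \exp\Big(-\frac{\iota^*\Omega}{2\pi i\hbar}\Big).
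\]
\end{maintheorem}

Here $\tilde X$ is the inertia orbifold, $\iota$ its map to $X$, $\theta$ its
tautological automorphism and $m$ the order of its generic isotropy groups. The
forms $R^T$ and $R^\perp$ are the curvatures of its tangent bundle and of a
unitary connection on its normal bundle, and $\Ch_\theta(R)=\tr(\theta e^R)$.

The denominator needs a comment. In \cite{PPT} it is defined as the reciprocal of
a twisted Chern character of the normal bundle, namely the twisted trace of a
star exponential. We use that definition, and the denominator above is its value.
It is printed in \cite{PPT} as $\det(1-\theta^{-1}e^{-R^\perp/2\pi i})$. The
formula holds with this expression as well, provided that the Weyl curvature is
computed with normal ordering in the normal directions. The distinction matters,
as Section \ref{Sec:normal} shows.

The proof in \cite{PPT} starts from the Hochschild cocycle of
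Feigin--Felder--Shoikhet \cite{FFS}. It computes Lie algebra cohomology groups of
large matrices over a Weyl algebra by means of cyclic homology, restricts to
formal vector fields by invariant theory, and then appeals to evaluations in
\cite{FFS,FeG} and to a theorem of Chen--Dolgushev \cite{CD}. Cyclic versions of
this method appear in \cite{PPT2,Wi}. The most direct earlier proof that we know
is due to Li and Yang \cite{LY}, who build on \cite{GLL,GLX}. They construct a Lie
algebra cochain with values in twisted periodic cyclic cochains from Feynman
integrals on the circle, and evaluate it by a semiclassical one-loop computation.

Our method is the following. To the fibre coordinates $y^i$ tangent to $\tilde X$
we adjoin dual even variables $\xi_i$ and dual odd variables $\eta_i$. Formal
integration over all variables gives a twisted supertrace $\Str$. Let
$D=\nabla+\hbar^{-1}[A,\cdot\,]$ be the Fedosov connection, put
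$Q=\sum\eta_iy^i$, and let $\bd$ be the extension of $\nabla$ that sends
$\eta_i$ to $\nabla\eta_i+\xi_i$. Consider the superconnections
\[
  \bd+Q+tA/\hbar,\qquad 0\le t\le1 .
\]
The Chern character form at $t=1$ is $e^{\iota^*\Omega/\hbar}$ times a form whose
top degree part is the trace density of the unit. At $t=0$ it is the character of
a harmonic oscillator, which produces both the $\hat A$-class and the normal
factor. The two forms are cohomologous, and this gives the theorem. The one
substantial result that we quote is Fedosov's construction of flat connections.
Even the cocycle property of the formula of \cite{FFS} is not needed.

Several ingredients have predecessors. The transgression argument is Quillen's
\cite{Qu}, and the use of odd fibre variables follows Mathai--Quillen \cite{MQ}.
Formal Gaussian traces on a bimodule generated by an exponential, combined with
formulas of JLO type \cite{JLO}, were used by Perrot \cite{Pe} for
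pseudodifferential symbols. Sharapov and Skvortsov \cite{SS} derived the cocycle
of \cite{FFS} and twisted analogues from a resolution with auxiliary variables and
a similar exponential kernel. The twisted trace in the normal directions is
Fedosov's \cite{FeG}. Karabegov \cite{Kar} gave a heat kernel proof of the index
theorem for star products with separation of variables. What we add is the family
of superconnections above, and the observation that it yields both the trace and
its index.

Section \ref{Sec:preli} fixes the setting. Section \ref{Sec:gauss} contains the
computations in a single fibre. The trace density is constructed, and identified
with that of \cite{PPT}, in Section \ref{Sec:density}. Section \ref{Sec:rr}
carries out the transgression, and Section \ref{Sec:index} deduces the theorem.

\section{Preliminaries}\label{Sec:preli}

Let $G_1\rightrightarrows G_0$ be a proper \'etale Lie groupoid with orbit space
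$X$, and let $\omega$ be an invariant symplectic form on $G_0$. An arrow $g$
defines a germ of a symplectomorphism from $s(g)$ to $t(g)$, and $g^*$ denotes
pull-back along it. We put $\K=\C((\hbar))$. All commutators and tensor products
are graded.

\subsection{Fedosov connections}\label{Sec:fedosov}
Let $V$ be a symplectic vector space with linear coordinates $y^i$ and Poisson
tensor $\Pi$. We use the conventions of \cite{FFS}. The Weyl algebra is
$\C[[y,\hbar]]$ with the product
\[
 a\star b=\exp\Big(\frac\hbar2\sum\Pi^{ij}\partial_{y^i}\partial_{z^j}\Big)
 a(y)b(z)\Big|_{z=y},\qquad\text{so that }[y^i,y^j]=\hbar\Pi^{ij}.
\]
For $R\in\mathfrak{sp}(V)$, let $\tilde R$ be the quadratic form with
$\hbar^{-1}[\tilde R,a]=\frac{d}{dt}\big|_{t=0}\,a\circ e^{-tR}$.

The Weyl algebras of the tangent spaces of $G_0$ form a bundle $\calW$. Fix an
invariant Fedosov connection $D=\nabla+\hbar^{-1}[A,\cdot\,]$ on $\calW$, where
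$\nabla$ is an invariant symplectic connection with curvature $R$. Its Weyl
curvature $\Omega=\tilde R+\nabla A+\hbar^{-1}A\star A$ is a closed scalar
$2$-form, and its flat sections form the sheaf $\calA^\hbar$.

We need Fedosov's construction with coefficients \cite[Sec.~5.2--5.3]{Fe}. Let $E$
be a $G$-vector bundle with an invariant connection, also written $\nabla$, of
curvature $R^E$.
\begin{enumerate}
\item[(F1)] There is a $1$-form $A_E$ with values in $\calW\otimes\End E$ such that
\begin{equation}\label{Eq:weyl}
  \tilde R+\hbar R^E+\nabla A_E+\hbar^{-1}A_E\star A_E=\Omega .
\end{equation}
It is given by a local and natural recursion, normalized in the same way as $A$.
In particular $A_E$ is invariant, $A_{E\oplus E'}=A_E\oplus A_{E'}$, and
$A_E=A\otimes1$ for a trivial bundle with its trivial connection.
\item[(F2)] Let $\calA^\hbar_E$ be the sheaf of flat sections of
$\nabla+\hbar^{-1}[A_E,\cdot\,]$. Then $a\mapsto a|_{y=0}$ is an isomorphism from
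$\calA^\hbar_E$ to the sheaf of sections of $\End(E)[[\hbar]]$, and it is
multiplicative modulo $\hbar$. We call its inverse the \emph{lift}.
\end{enumerate}

\subsection{The trace on $\calA^\hbar\rtimes G$}
The crossed product $\calA^\hbar\rtimes G$ consists of the compactly supported
sections of $s^{-1}\calA^\hbar$ over $G_1$, multiplied by the rule
\[
  (a\star b)_g=\sum_{g_1g_2=g}g_2^*(a_{g_1})\star b_{g_2}.
\]
Let $B_0=\{g\mid s(g)=t(g)\}$ be the manifold of loops and
$\iota=s:B_0\to G_0$. The quotient of $B_0$ by conjugation is $\tilde X$. A loop
$g$ acts on the fibre at $s(g)$ of every $G$-vector bundle, and we denote this
action by $\theta$. On $\iota^*(\calW\otimes\End E)$ we let $\theta$ act by
pull-back $g^*$. The pull-backs of $\nabla$ and $A_E$ to $B_0$ are
$\theta$-invariant.

There is a parallel symplectic splitting $\iota^*TG_0=TB_0\oplus N$, in which
$TB_0$ is the part fixed by $\theta$. We write $2k$ for the locally constant
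dimension of $B_0$, and orient $B_0$ by its symplectic form. An invariant almost
complex structure compatible with $\omega$ makes $N$ a Hermitian bundle.
Determinants and traces on $N$ are the complex ones.

The trace of \cite[Sec.~4.2]{PPT} is
\begin{equation}\label{Eq:trace}
 \Tr(a)=\int_{B_0}\frac{\psi_D(a)}{(2\pi i\hbar)^k},\qquad
 \psi_D(a)=(-1)^k\,\tau^\gamma_{2k}
 (\iota^*a\otimes\iota^*A\otimes\dots\otimes\iota^*A).
\end{equation}
Here $\tau_{2k}^\gamma$ is an explicit multilinear form, recalled in Section
\ref{Sec:compare}. We shall use nothing about it except its definition.

\subsection{The index map}\label{Sec:indexmap}
Call a section over $G_0$ or $G_1$ \emph{properly supported} if the part of its
support over each compact subset of $X$ is compact. The properly supported
sections of $s^{-1}\calA^\hbar$ form an algebra which contains
$\calA^\hbar\rtimes G$ as an ideal, and equals it if $X$ is compact. At $\hbar=0$,
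a $G$-vector bundle $E$ is represented by an idempotent matrix $e$ over this
algebra whose image is the module $\Gamma_{\rm c}(E)$.

Suppose that $E$ and $F$ are identified off a compact subset of $X$. Choose
idempotents $e$, $f$ representing them, and quantizations $\hat e$, $\hat f$, which
agree accordingly off a compact set. By definition,
\[
  \Tr_*([E]-[F])=\Tr(\hat e-\hat f).
\]
As usual, this is independent of the choices because $\Tr$ is a trace and
equivalences of idempotents lift order by order in $\hbar$; see
\cite[Sec.~1.2]{PPT}. We take connections on $E$ and $F$ which agree off a compact
subset of $X$. Then $A_E$ and $A_F$ agree there too.

\subsection{Averaging and integration}
For a properly supported section $a$ of a $G$-sheaf, put
$\Av(a)_x=\sum_{s(g)=x}g^*a$. The sum is locally finite and the result is
invariant. The same definition applies to forms on $B_0$, with $G$ acting by
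conjugation. In a chart $M/\Gamma$ of $\tilde X$, the orbifold integral is defined
by $\int\frac1m\,\mu=\frac1{|\Gamma|}\int_M\mu$. Using a partition of unity we get
\begin{equation}\label{Eq:unfold}
  \int_{B_0}\alpha=\int_{\tilde X}\frac1m\Av(\alpha)
\end{equation}
for every compactly supported form $\alpha$ of top degree on $B_0$.

\section{A twisted Gaussian integral}\label{Sec:gauss}

\subsection{The local model}
Let $\gamma\in\operatorname{Sp}(V)$ have finite order, put
$\theta(a)=a\circ\gamma$, and write $V=V^\gamma\oplus V^\perp$ with
$\dim V^\gamma=2k$. Fix a compatible $\gamma$-invariant complex structure on
$V^\perp$ and put $\nu=\det(1-\gamma^{-1}|_{V^\perp})^{-1}$. Choose complex valued
Darboux coordinates $(y^1,\dots,y^{2n})=(p_1,q_1,\dots,p_n,q_n)$ with
\[
 [p_j,q_j]=\hbar,\qquad \theta(p_j)=\lambda_jp_j,\qquad
 \theta(q_j)=\lambda_j^{-1}q_j,
\]
where $\lambda_j=1$ exactly for $j\le k$.

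Adjoin central, $\theta$-invariant variables $\xi_1,\dots,\xi_{2k}$, dual to
$y^1,\dots,y^{2k}$, and define
\[
 \Xi=\sum_{i\le 2k}\xi_iy^i,\qquad
 L=\hbar^{-1}[\Xi,\cdot\,]=\sum_{i,j\le 2k}\xi_i\Pi^{ij}\partial_{y^j}.
\]
In the algebra $\C[[y,\xi]]((\hbar))$ the product formula gives
\begin{equation}\label{Eq:shift}
 e^{t\Xi}\star f=(e^{t\hbar L/2}f)\,e^{t\Xi},\qquad
 f\star e^{t\Xi}=(e^{-t\hbar L/2}f)\,e^{t\Xi}.
\end{equation}
In particular $e^{s\Xi}\star e^{t\Xi}=e^{(s+t)\Xi}$ and
$e^{t\Xi}\star f\star e^{-t\Xi}=e^{t\hbar L}f$. Consider the subspaces
\[
  \calB_t=\C[[y]][\xi]((\hbar))\;e^{t\Xi}.
\]
Thus the coefficient of each power of $\hbar$ in front of $e^{t\Xi}$ is a
\emph{polynomial} in $\xi$. Since $e^{t\hbar L}$ preserves $\calB_0$, we have
$\calB_t=\calB_0\star e^{t\Xi}$ and $\calB_s\star\calB_t\subset\calB_{s+t}$.

We shall exponentiate elements $H=\Xi+Y$, where $Y$ lies in the tensor product of
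$\calB_0$ with a nilpotent ideal of some coefficient algebra. The series
$e_\star^{H}$ then converges $\xi$-adically. Put $Y(u)=e^{u\hbar L}Y$. Duhamel's
formula is the finite sum
\begin{equation}\label{Eq:duhamel}
 e_\star^{sH}=\sum_{l\ge0}\ \int_{0\le u_1\le\dots\le u_l\le s}
 Y(u_1)\star\dots\star Y(u_l)\star e^{s\Xi}\,du .
\end{equation}
Hence $e_\star^{sH}$ lies in $\calB_s$, tensored with the coefficients. All
integrals over parameters in this paper are, coefficient by coefficient, integrals
of polynomials.

\subsection{The functional}
For $j>k$ let $c_j=\frac12\frac{1+\lambda_j}{1-\lambda_j}$. Define
$I:\calB_1\to\K$ by $I(fe^\Xi)=\nu J(f)$, where
\[
 J(f)=\exp\Big(-\sum_{i\le2k}\partial_{y^i}\partial_{\xi_i}
 +\hbar\sum_{j>k}c_j\,\partial_{p_j}\partial_{q_j}\Big)f\,\Big|_{y=\xi=0}.
\]
At each order in $\hbar$ this is a finite sum. The first term in the exponent is
the canonical pairing. The second is determined by the symmetric form
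$\frac12\Pi\big(\frac{1+\theta}{1-\theta}\,\cdot,\cdot\big)$ on the dual of
$V^\perp$. So $I$ does not depend on the coordinates, and it is invariant under the
centralizer of $\gamma$. In the directions of $V^\gamma$ it is the formal integral
$\iint dy\,d\xi$.

\begin{lemma}\label{Lem:I}
The functional $I$ has the following properties.
\begin{itemize}
\item[$i)$] $I\circ\partial_{y^i}=I\circ\partial_{\xi_i}=0$ for $i\le2k$.
\item[$ii)$] $I(a\star b)=I(\theta(b)\star a)$ for $a\in\calB_{1-t}$ and
$b\in\calB_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Commuting a coordinate past the exponential in $J$ gives, for $i\le 2k$ and $j>k$,
\begin{align}
 J(\xi_if)&=-J(\partial_{y^i}f), & J(y^if)&=-J(\partial_{\xi_i}f),\label{Eq:J1}\\
 J(p_jf)&=\hbar c_jJ(\partial_{q_j}f), & J(q_jf)&=\hbar c_jJ(\partial_{p_j}f).
 \label{Eq:J2}
\end{align}
The identities \eqref{Eq:J1} are $i)$. They also give $ii)$ for $b=y^i$ with
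$i\le2k$, because $[y^i,a]$ is a derivative along $V^\gamma$. For $j>k$,
\eqref{Eq:J2} gives
\[
 I(a\star p_j)=\hbar(c_j-\tfrac12)I(\partial_{q_j}a),\qquad
 I(p_j\star a)=\hbar(c_j+\tfrac12)I(\partial_{q_j}a).
\]
As $c_j-\frac12=\lambda_j(c_j+\frac12)$, this is $ii)$ for $b=p_j$. The case
$b=q_j$ is the same.

The $b\in\calB_0$ that satisfy $ii)$ for all $a$ form an $\hbar$-adically closed
subalgebra, which therefore contains all polynomials in $y$ and $\xi$. It contains
$\C[[y]]$, since for fixed $a$ each $\hbar$-coefficient of either side involves
only finitely many Taylor coefficients of $b$. So it is all of $\calB_0$.

Finally, $I\circ L=0$ by $i)$, so $I$ is invariant under conjugation by $e^{t\Xi}$.
For $b=b_0\star e^{t\Xi}$ with $b_0\in\calB_0$ we obtain
$I(a\star b)=I(e^{t\Xi}\star a\star b_0)=I(\theta(b_0)\star e^{t\Xi}\star a)$.
\end{proof}

For a function $b$ of the variables of $V^\perp$ alone, put
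$\tr_\gamma(b)=I(be^\Xi)$. This is a $\theta$-twisted trace with
$\tr_\gamma(1)=\nu$. It is the only continuous one: the twisted trace identities
for $p_j$ and $q_j$ are equivalent to \eqref{Eq:J2}, which determines the
functional by induction on the degree. Hence $\tr_\gamma$ is the twisted trace of
\cite{FeG} that is used in \cite[Sec.~3.4]{PPT}.

For an even derivation $\partial$ and $H$ as above, one has
\begin{equation}\label{Eq:var}
 \partial e_\star^H=\int_0^1e_\star^{sH}\star\partial H\star e_\star^{(1-s)H}\,ds .
\end{equation}
If $H$ is $\theta$-invariant, then Lemma \ref{Lem:I} $ii)$ turns this into
$I(\partial e_\star^H)=I(\partial H\star e_\star^H)$.

\subsection{Quadratic Hamiltonians}
Let $R=R^T\oplus R^\perp\in\mathfrak{sp}(V)$ commute with $\gamma$. As in
\cite[Sec.~5.3]{PPT}, define the invariant formal power series
\[
 \hat A(R^T)=\det\nolimits^{1/2}\Big(\frac{R^T/2}{\sinh(R^T/2)}\Big),\qquad
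 \Ch^\perp_\gamma(R^\perp)=\tr_\gamma\big(e_\star^{\tilde R^\perp/\hbar}\big).
\]
The next statement is a form of Mehler's formula.

\begin{proposition}\label{Prop:mehler}
As formal power series in $R$,
\[
 I\big(e_\star^{\Xi+\tilde R/\hbar}\big)=\hat A(R^T)\,\Ch^\perp_\gamma(R^\perp).
\]
If $R^\perp$ is skew-Hermitian, then
$\Ch^\perp_\gamma(R^\perp)=\det\big(e^{R^\perp/2}-\gamma^{-1}e^{-R^\perp/2}\big)^{-1}$.
\end{proposition}

\begin{proof}
The exponential and $I$ both factor along $V=V^\gamma\oplus V^\perp$, and the
second factor is $\Ch^\perp_\gamma$. In each degree the assertions are polynomial
identities, so by density we may assume that $R^T$ is diagonalizable over $\C$. A
skew-Hermitian $R^\perp$ can be diagonalized together with $\gamma$, with the $p_j$
complex linear. In both cases we get coordinates in which $p_j\circ R=x_jp_j$, that
is, $\tilde R=\sum x_jp_jq_j$. Everything factors once more, and we are left with a
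single pair $p,q$, an eigenvalue $\lambda$ and a formal variable $x$.

Put $\epsilon=1$ if $\lambda=1$, and $\epsilon=0$ otherwise. Let
\[
 H=\epsilon(\xi_1p+\xi_2q)+x\,pq/\hbar,\qquad
 \langle a\rangle=I(a\star e_\star^H),\qquad Z(x)=\langle1\rangle .
\]
We must show that $Z=x^\epsilon/(e^{x/2}-\lambda^{-1}e^{-x/2})$. This is true at
$x=0$.

The element $\ell=xp+\epsilon\hbar\xi_2$ satisfies $[H,\ell]=-x\ell$ and
$\theta(\ell)=\lambda\ell$. Thus $\ell\star e_\star^H=e^x\,e_\star^H\star\ell$, and
Lemma \ref{Lem:I} $ii)$ gives
$\langle q\star\ell\rangle=\lambda e^x\langle\ell\star q\rangle$. Since
$q\star\ell=\ell q-\hbar x/2$ and $\ell\star q=\ell q+\hbar x/2$, this reads
\[
 (1-\lambda e^x)\langle\ell q\rangle=\tfrac{\hbar x}{2}(1+\lambda e^x)Z .
\]
By \eqref{Eq:var} we have $\langle pq\rangle=\hbar Z'$. If $\epsilon=1$, we also
have $0=I\big(\partial_{\xi_2}(\xi_2e_\star^H)\big)=Z+\langle\xi_2q\rangle$. So
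$\langle\ell q\rangle=\hbar(xZ'-\epsilon Z)$, and therefore
\[
 \frac{Z'}{Z}=\frac\epsilon x-\frac12\,\frac{\lambda e^x+1}{\lambda e^x-1}.
\]
The right hand side is the logarithmic derivative of the asserted function.
\end{proof}

\section{Construction of the trace density}\label{Sec:density}

In this section and the next we work on a component of $B_0$, of dimension $2k$,
and with a fixed bundle $E$. We omit $\iota^*$ and write $A$ for $A_E$.

\subsection{A family of superconnections}
Apply Section \ref{Sec:gauss} in each fibre of $\iota^*TG_0$, with $\gamma$ the
action of the loop. Adjoin also odd, $\theta$-invariant variables
$\eta_1,\dots,\eta_{2k}$, which anticommute with each other and with $1$-forms. Both
the $\xi_i$ and the $\eta_i$ transform like a frame of $TB_0$. Let $\calC_t$ be the
space of differential forms on $B_0$ with values in the bundle with fibre
$\calB_t\otimes\Lambda[\eta]\otimes\End E$. The elements $\Xi$ and
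\[
  Q=\sum_{i\le2k}\eta_iy^i
\]
of $\calC_0$ are globally defined, and $\nabla\Xi=\nabla Q=0$. The square
$Q\star Q=\hbar\sum_{j\le k}\eta_{2j-1}\eta_{2j}$ is central.

Define $\Str:\calC_1\to\Omega^\bullet(B_0)((\hbar))$ by taking the coefficient of
$\eta_1\cdots\eta_{2k}$, applying $I$, and applying $M\mapsto\tr(\theta\circ M)$ on
$\End E$. By Lemma \ref{Lem:I} $ii)$,
\begin{equation}\label{Eq:cyc}
 \Str(a\star b)=(-1)^{|a||b|}\Str(\theta(b)\star a),\qquad
 a\in\calC_{1-t},\ b\in\calC_t .
\end{equation}
Put $\calR=\tilde R/\hbar+R^E$, and introduce the odd derivation
\[
 \bd=\nabla+\sum_i\xi_i\,\partial_{\eta_i}
 -\sum_i(\nabla^2\eta_i)\,\partial_{\xi_i}.
\]
It is independent of the frame and preserves each $\calC_t$.

\begin{lemma}\label{Lem:d}
We have $\bd^2=[\calR,\cdot\,]$, $\bd\calR=0$, $\bd Q=\Xi$ and
$\Str\circ\,\bd=d\circ\Str$.
\end{lemma}

\begin{proof}
In a local frame, $\bd\eta_j=\sum_i\Gamma^i_j\eta_i+\xi_j$, where $\Gamma$ is the
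connection matrix. Hence
\[
 \bd^2\eta_j=(\nabla^2\eta_j-\nabla\xi_j)+(\nabla\xi_j-\nabla^2\eta_j)=0 .
\]
The derivation $\bd^2$ also kills scalar forms, so it kills
$\xi_j=\bd\eta_j-\sum_i\Gamma^i_j\eta_i$. On elements free of $\xi$ and $\eta$ we
have $\bd=\nabla$ and $\nabla^2=[\calR,\cdot\,]$. This proves the first identity.
The second is the Bianchi identity, and the third follows from $\nabla Q=0$.

For the last one, note that $\Str$ is built from the parallel tensors $\omega$ and
$\theta$ and from the locally constant function $\nu$. So
$\Str\circ\nabla=d\circ\Str$. The second term of $\bd$ lowers the degree in $\eta$,
and the third is a $\xi$-derivative. Both are annihilated by $\Str$.
\end{proof}

For $0\le t\le 1$ put
\[
 \beta_t=Q+tA/\hbar,\qquad \bd_t=\bd+[\beta_t,\cdot\,],\qquad
 \Phi_t=\calR+\bd\beta_t+\beta_t\star\beta_t .
\]
The elements $\beta_t$ and $\Phi_t$ are $\theta$-invariant. Lemma \ref{Lem:d} and
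\eqref{Eq:cyc} give the usual identities
\begin{equation}\label{Eq:CW}
 \bd_t^2=[\Phi_t,\cdot\,],\qquad \bd_t\Phi_t=0,\qquad
 \frac{d\Phi_t}{dt}=\bd_t(A/\hbar),\qquad \Str\circ\,\bd_t=d\circ\Str .
\end{equation}
By \eqref{Eq:weyl}, the curvatures at the two ends are
\begin{equation}\label{Eq:ends}
 \Phi_0=\Xi+Q\star Q+\calR,\qquad \Phi_1=\Phi+\Omega/\hbar,
\end{equation}
where
\[
 \Phi=\Xi+Q\star Q+\hbar^{-1}[Q,A].
\]
Every term of $\Phi_t-\Xi$ and of $\Phi-\Xi$ contains a form of positive degree or
some $\eta_i$. So \eqref{Eq:duhamel} applies, and $e_\star^{s\Phi_t}$ and
$e_\star^{s\Phi}$ lie in $\calC_s$.

\subsection{The density}
We denote the component of form degree $j$ by a subscript $[j]$.

\begin{definition}
For a section $a$ of $\iota^{-1}\calA^\hbar_E$, put
$\psi_E(a)=\Str(a\star e_\star^\Phi)_{[2k]}$.
\end{definition}

The construction is natural, so $\psi_E$ commutes with the action of $G$. It is also
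compatible with direct sums of bundles.

\begin{proposition}\label{Prop:density}
For sections $a,b$ of $\iota^{-1}\calA^\hbar_E$ one has
\[
  \psi_E(\theta(b)\star a)-\psi_E(a\star b)=d\varphi_E(a,b),
\]
with a $(2k-1)$-form $\varphi_E(a,b)$ that is bilinear and depends locally on $a$,
$b$ and $A$.
\end{proposition}

\begin{proof}
Flatness means that $\bd_1a=[Q,a]$ and $\bd_1b=[Q,b]$. Since $\Omega$ is central and
closed, \eqref{Eq:CW} gives $\bd_1\Phi=0$ and $[\Phi,b]=\bd_1^2b=\bd_1[Q,b]$. By
\eqref{Eq:var},
\[
 [e_\star^\Phi,b]=\bd_1C,\qquad\text{where}\quad
 C=\int_0^1e_\star^{s\Phi}\star[Q,b]\star e_\star^{(1-s)\Phi}\,ds .
\]
Using \eqref{Eq:cyc} we find
\[
 \Str\big((\theta(b)\star a-a\star b)\star e_\star^\Phi\big)
 =\Str(a\star\bd_1C)=d\Str(a\star C)-\Str([Q,a]\star C).
\]
In every term of $\Phi$ the degree in $\eta$ is at least the form degree. In every
term of $[Q,a]\star C$ it therefore exceeds the form degree by at least two. There
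are only $2k$ variables $\eta_i$, so $[Q,a]\star C$ has no component of form degree
$2k$. Take $\varphi_E(a,b)=\Str(a\star C)_{[2k-1]}$.
\end{proof}

\subsection{Comparison with the Feigin--Felder--Shoikhet formula}\label{Sec:compare}
We recall the definition of $\tau_{2k}^\gamma$ from \cite[Sec.~3.4]{PPT}. Let
$\Delta$ be the simplex $0=u_0\le u_1\le\dots\le u_{2k}\le1$. For functions $f_j$ on
$V^\gamma$ put
\[
 W_u(f_0,\dots,f_{2k})=\prod_{0\le i<j\le2k}
 e^{\frac\hbar2(2u_i-2u_j+1)\Pi_{(ij)}}\,(f_0\otimes\dots\otimes f_{2k})\Big|_{y=0},
\]
where $\Pi_{(ij)}$ is the Poisson tensor acting on the factors $i$ and $j$. If
$a_j=f_jb_j$ with $b_j$ a function on $V^\perp$, then
$\tau^\gamma_{2k}(a_0\otimes\dots\otimes a_{2k})$ is
\[
 \tr_\gamma(b_0\star\dots\star b_{2k})\sum_{\sigma\in S_{2k}}\sgn(\sigma)\int_\Delta
 W_u\big(f_0,\partial_{y^{\sigma(1)}}f_1,\dots,\partial_{y^{\sigma(2k)}}f_{2k}\big)\,du .
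\]

\begin{proposition}\label{Prop:compare}
For the trivial line bundle, $\psi_E=\psi_D$.
\end{proposition}

\begin{proof}
Expand $e_\star^\Phi$ by \eqref{Eq:duhamel}. The part of form degree $2k$ needs $2k$
factors
\[
 \hbar^{-1}[Q,A]=\sum_j\tilde\eta^j\,\partial_{y^j}A,\qquad
 \tilde\eta^j=\sum_i\eta_i\Pi^{ij}.
\]
These use up all the $\eta_i$, so $Q\star Q$ does not contribute. We have
$\tilde\eta^1\cdots\tilde\eta^{2k}=\eta_1\cdots\eta_{2k}$, and moving the
$\tilde\eta^j$ to the left of the $1$-forms produces the sign
$(-1)^{k(2k-1)}=(-1)^k$. Thus
\[
 \psi_E(a)=(-1)^k\sum_\sigma\sgn(\sigma)\int_\Delta
 I\big(a\star(\partial_{y^{\sigma(1)}}A)(u_1)\star\dots\star
 (\partial_{y^{\sigma(2k)}}A)(u_{2k})\star e^\Xi\big)\,du .
\]
The variables of $V^\perp$ are not moved by $L$, and they contribute the factor
$\tr_\gamma(b_0\star\dots\star b_{2k})$. So we may assume that $V=V^\gamma$, and it
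remains to show that
\[
 I\big(f_0\star f_1(u_1)\star\dots\star f_{2k}(u_{2k})\star e^\Xi\big)
 =W_u(f_0,\dots,f_{2k}).
\]
At each order in $\hbar$, both sides are polydifferential operators evaluated at
$0$. It suffices to take $f_j=e^{v_j}$ with $v_j$ linear. Put $v=\sum v_j$. By
\eqref{Eq:shift}, the argument of $I$ is
\[
 \exp\Big(\frac\hbar2\sum_{i<j}\Pi(v_i,v_j)
 +\hbar\sum_j(u_j-\tfrac12)\Pi(\Xi,v_j)\Big)\,e^ve^\Xi .
\]
Since $I(h(\xi)e^ve^\Xi)=h(-v)$, applying $I$ substitutes $-v$ for $\Xi$ in the first
exponent. That exponent becomes $\frac\hbar2\sum_{i<j}(2u_i-2u_j+1)\Pi(v_i,v_j)$, as
required.
\end{proof}

For completeness we also recover the fact on which the definition of the index rests.

\begin{corollary}
The functional $\Tr$ of \eqref{Eq:trace} vanishes on $[a,b]$ whenever $a$ is compactly
supported and $b$ is properly supported.
\end{corollary}

\begin{proof}
Let $B_1$ be the manifold of pairs $(g_1,g_2)$ such that $g_1g_2$ is a loop. It is
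\'etale over $B_0$. Put $a'=g_2^*a_{g_1}$ and $b'=b_{g_2}$. Then $\Tr(a\star b)$ is the
integral of $(2\pi i\hbar)^{-k}\psi_D(a'\star b')$ over $B_1$. Conjugation by $g_2$
identifies the loops $g_1g_2$ and $g_2g_1$, and
$g_2^*(g_1^*b_{g_2}\star a_{g_1})=\theta(b')\star a'$. So $\Tr(b\star a)$ is the
integral of $(2\pi i\hbar)^{-k}\psi_D(\theta(b')\star a')$. Now apply Propositions
\ref{Prop:density} and \ref{Prop:compare} and Stokes' theorem.
\end{proof}

\section{A local Riemann--Roch theorem by transgression}\label{Sec:rr}

Write $R=R^T\oplus R^\perp$ on $TB_0\oplus N$, and let $\Ch^\perp_\theta(R^\perp)$ be
the Chern--Weil form of the series $\Ch^\perp_\gamma$.

\begin{theorem}\label{Thm:rr}
On $B_0$ one has
\[
 \psi_E(1)=\hbar^k\Big(\Ch_\theta(R^E)\,\hat A(R^T)\,\Ch^\perp_\theta(R^\perp)\,
 e^{-\Omega/\hbar}\Big)_{[2k]}+d\sigma_E ,
\]
where $\sigma_E$ is a $G$-invariant form that depends locally on $E$ and its
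connection.
\end{theorem}

\begin{proof}
By \eqref{Eq:var}, \eqref{Eq:cyc} and \eqref{Eq:CW},
\[
 \frac{d}{dt}\Str\big(e_\star^{\Phi_t}\big)
 =\Str\big(\bd_t(A/\hbar)\star e_\star^{\Phi_t}\big)
 =d\Str\big(\hbar^{-1}A\star e_\star^{\Phi_t}\big).
\]
We evaluate the two ends with \eqref{Eq:ends}. At $t=1$ we get
$e^{\Omega/\hbar}\Str(e_\star^\Phi)$. At $t=0$ the three elements $Q\star Q$, $R^E$ and
$\Xi+\tilde R/\hbar$ commute, and the coefficient of $\eta_1\cdots\eta_{2k}$ in
$e^{Q\star Q}$ is $\hbar^k$. Proposition \ref{Prop:mehler} therefore gives
\[
 \Str\big(e_\star^{\Phi_0}\big)
 =\hbar^k\,\Ch_\theta(R^E)\,\hat A(R^T)\,\Ch^\perp_\theta(R^\perp).
\]
Integrate over $t$, multiply by the closed form $e^{-\Omega/\hbar}$, and take the
component of degree $2k$. This proves the formula, with
\[
 \sigma_E=\Big(e^{-\Omega/\hbar}\int_0^1
 \Str\big(\hbar^{-1}A\star e_\star^{\Phi_t}\big)\,dt\Big)_{[2k-1]}.\qedhere
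\]
\end{proof}

\section{The algebraic index formula}\label{Sec:index}

\subsection{Quantized idempotents}
Let $E$ and $F$ be as in Section \ref{Sec:indexmap}. The following reduction is
obtained in \cite[Sec.~4.3]{PPT} from \cite{CD}. We derive it from Proposition
\ref{Prop:density} by writing down the idempotents.

\begin{proposition}\label{Prop:K}
One has
\[
 \Tr_*([E]-[F])=\int_{\tilde X}\frac{\psi_E(1)-\psi_F(1)}{(2\pi i\hbar)^k\,m}.
\]
\end{proposition}

\begin{proof}
Since $G$ is proper, there is a properly supported smooth function $\chi$ on $G_0$ with
$\Av(\chi^2)=1$. Realize $E$, not equivariantly, as a direct summand of a trivial bundle
$\C^r$. Multiplying the inclusion and the projection by $\chi$ gives properly supported
bundle maps $u:E\to\C^r$ and $v:\C^r\to E$ with $vu=\chi^2$.

Regard $u$ and $v$ as off-diagonal endomorphisms of $E\oplus\C^r$, and let $\hat u$ and
$\hat v$ be their lifts. The invariant flat section $w=\Av(\hat v\star\hat u)$ equals $1$
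modulo $\hbar$, so it is invertible. After replacing $\hat v$ by $w^{-1}\star\hat v$ we
have
\begin{equation}\label{Eq:av}
  \Av(\hat v\star\hat u)=1\quad\text{in }\calA^\hbar_E .
\end{equation}
Define a properly supported $r\times r$ matrix over $s^{-1}\calA^\hbar$ by
$\hat e_g=g^*(\hat u)\star\hat v$. It is idempotent, because
\[
 (\hat e\star\hat e)_g=\sum_{g_1g_2=g}g^*(\hat u)\star g_2^*(\hat v\star\hat u)\star\hat v
 =\hat e_g
\]
by \eqref{Eq:av}. At $\hbar=0$ it is $e(g)=u(t(g))\,g\,v(s(g))$. This idempotent represents
$E$: a section $\zeta\in\Gamma_{\rm c}(E)$ corresponds to the element
$g\mapsto u(t(g))\,g\,\zeta(s(g))$ of its image.

Construct $\hat f$ from $F$ in the same way. We can arrange that the maps for $E$ and $F$
agree off a compact subset of $X$. Indeed, take invariant functions with
$\rho_0^2+\rho_1^2=1$, where $\rho_0$ has compact support in $X$ and $\rho_1$ is supported
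where $E=F$. Replace $u_E$ by $(u_E,0)$ and $u_F$ by $(\rho_1u_E,\rho_0u_F)$, and do the same
for $v$. All further steps are local over $X$, so $\hat e-\hat f$ has compact support.

At a loop we have $\hat e=\theta(\hat u)\star\hat v$. Proposition \ref{Prop:compare}, and
Proposition \ref{Prop:density} for the bundle $E\oplus\C^r$, give
\[
 \psi_D(\tr\hat e)=\psi_E(\hat v\star\hat u)+d\varphi_{E\oplus\C^r}(\hat v,\hat u).
\]
Subtract the corresponding identity for $F$. Each of the three differences of forms,
including that of the forms $\varphi$, is compactly supported on $B_0$. By Stokes' theorem,
\[
 \Tr(\hat e-\hat f)=\int_{B_0}
 \frac{\psi_E(\hat v_E\star\hat u_E)-\psi_F(\hat v_F\star\hat u_F)}{(2\pi i\hbar)^k}.
\]
The densities commute with $\Av$, so \eqref{Eq:unfold} and \eqref{Eq:av} finish the proof.
\end{proof}

\subsection{Proof of the main theorem}
Insert Theorem \ref{Thm:rr} into Proposition \ref{Prop:K}. The form $\sigma_E-\sigma_F$ has
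compact support on $\tilde X$, so its differential integrates to zero. The powers $\hbar^k$
cancel. Dividing a component of degree $2k$ by $(2\pi i)^k$ amounts to dividing each curvature
form by $2\pi i$. Hence $\Tr_*([E]-[F])$ equals
\begin{equation}\label{Eq:final}
 \int_{\tilde X}\frac1m
 \Big(\Ch_\theta\big(\tfrac{R^E}{2\pi i}\big)-\Ch_\theta\big(\tfrac{R^F}{2\pi i}\big)\Big)
 \Ch^\perp_\theta\big(\tfrac{R^\perp}{2\pi i}\big)\,
 \hat A\big(\tfrac{R^T}{2\pi i}\big)\exp\big(-\tfrac{\iota^*\Omega}{2\pi i\hbar}\big).
\end{equation}
This is \cite[Thm.~6.1]{PPT}, with the normal factor as defined there.

The difference of the two Chern forms is closed and compactly supported, so only the cohomology
classes of the other factors matter. We may therefore compute $\Ch_\theta^\perp$ with an
invariant unitary connection on $N$. The second part of Proposition \ref{Prop:mehler} then turns
\eqref{Eq:final} into the formula of the Introduction. \qed

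\subsection{The normal factor}\label{Sec:normal}
For a unitary connection on $N$ we have
\[
 \det\big(e^{R^\perp/2}-\theta^{-1}e^{-R^\perp/2}\big)
 =e^{\frac12\tr R^\perp}\det\big(1-\theta^{-1}e^{-R^\perp}\big).
\]
The theorem can thus be written with the denominator printed in \cite{PPT}:
\[
 \Tr_*([E]-[F])=\int_{\tilde X}\frac1m\,
 \frac{\Ch_\theta\big(\frac{R^E}{2\pi i}\big)-\Ch_\theta\big(\frac{R^F}{2\pi i}\big)}
 {\det\big(1-\theta^{-1}\exp\big(-\frac{R^\perp}{2\pi i}\big)\big)}\,
 \hat A\Big(\frac{R^T}{2\pi i}\Big)\exp\Big(-\frac{\Omega'}{2\pi i\hbar}\Big),
\]
where $\Omega'=\iota^*\Omega+\frac\hbar2\tr R^\perp$. This is the Weyl curvature obtained when
$R^\perp$ is represented by the normally ordered element
$\sum x_j\,p_j\star q_j=\tilde R^\perp+\frac\hbar2\tr R^\perp$ instead of $\tilde R^\perp$.

In general one cannot combine this denominator with $\iota^*\Omega$ itself. Suppose that $N$ is
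a line bundle on which $\theta=-1$, and put $x=R^\perp/2\pi i$. Then
$\tr_\gamma(b)=\frac12b(0)$ vanishes on quadratic forms, so $\Ch^\perp_\theta$ has no component
of degree two, whereas $(1+e^{-x})^{-1}=\frac12+\frac x4+\cdots$. For the quotient of
$\C\mathrm{P}^2$ by a reflection, with $E$ the trivial line bundle and $F=0$, the two integrals
differ by $\frac18\int_{\C\mathrm{P}^1}x=\pm\frac18$.

For a cotangent bundle, $N$ is the complexification of a real bundle, and $\tr R^\perp=0$ for a
metric connection. The two forms of the denominator then coincide, so the application to
Kawasaki's theorem in \cite[Sec.~6.2]{PPT} is not affected.

\end{document}
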